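# Counting New Charged Fermions with Drell-Yan at the LHC and Implications for Diphoton Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drell-Yan (DY) limits on new electroweak (EW) states assume that the states share one mass, or that they all lie beyond the reach of the collider. We remove this assumption. We derive a sum rule, exact at one loop, in which a positively weighted integral of the DY deficit below $M_{ll}=2M$ counts the squared hypercharges of all new fermions lighter than $M$, plus a positive remainder. It bounds this count, $N_{\rm eff}(M)$, for every mass spectrum, and the interference data in that range imply no stronger bound. If the lightest mass is at least $M_0$ and the real part of the new vacuum polarization is at most $\epsilon$, then $N_{\rm eff}(M)\le(16\epsilon/3\alpha_Y)\,\eta\,M/M_0$, with an explicit $\eta\in[1,4/\pi]$. Neither the linear growth nor the constant $16/3$ can be improved. We deduce spectrum-independent bounds on the diphoton width of a spin-0 resonance. The results are analytic, and no new fit to data is performed.

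## 1 Introduction

The high-mass dilepton spectrum has become a precision probe of the EW gauge bosons. With 207 fb$^{-1}$, CMS recently found $-3.9\times10^{-4}<\mathcal Y<3.5\times10^{-4}$ at 95% CL [1] for the oblique parameter $\mathcal Y$ [2], following the strategy of Refs. [3,4]. This limit assumes that all new states lie well above the measured masses. It does not apply to vector-like fermions of a few hundred GeV, which can also escape direct searches.

Such states change the running of the gauge couplings, which DY can measure [5]. Goertz, Katz, Son and Urbano [6] applied this idea to models of the 750 GeV diphoton excess. For $N$ fermions of hypercharge $Q$ and common mass 400 GeV, they found that $NQ^2\sim60$ is in tension with 8 TeV data, and they derived the corresponding maximal diphoton width. Ref. [7] gave a similar analysis. The excess has since disappeared [8], but the method has been developed further. Refs. [9,10] replaced the leading logarithm by the full one-loop form factor, again for states with a common mass.

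The common mass matters. In the leading-log approximation every state raises the cross section, and Ref. [7] argued that the limits are insensitive to the spectrum. With the full form factor, however, a state lowers the cross section near its threshold and raises it only far above. States of different masses can therefore cancel. To our knowledge, no DY bound on the number of states is known that allows for these cancellations.

In this work we obtain such a bound and show that it is optimal. Our main result is the sum rule (4.3), which leads to the explicit limit (4.7). We also exhibit a spectrum with infinite total $NQ^2$ whose interference effect never exceeds the peak effect of a finite degenerate multiplet. The degenerate limits therefore cannot simply be carried over.

Spectral positivity has been used before to constrain oblique parameters [11]. Spectrum-independent bounds on the diphoton width were obtained in Ref. [12] from the total change of the $\beta$ functions; see also Ref. [13]. Our example shows that a limit on the DY interference does not bound that total, so we bound the width by a different route.

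Section 2 defines the model and recalls the LEP limit. Section 3 converts a limit on the DY deficit into a limit on the vacuum polarization. Section 4 contains the sum rule, its optimality and its extensions. We treat diphoton resonances in Section 5, comment on the use of data in Section 6, and conclude in Section 7. The required special-function identities are proved in Appendix A.

## 2 Model and EW Precision Tests

### 2.1 Overview of the spectrum and self-energy

Consider $SU(2)_L$-singlet Dirac fermions $X_i$ with arbitrary real hypercharges $Q_i$ and masses $M_i$. The index $i$ also runs over color. We want to bound

$$N_{\rm eff}(M)\equiv\sum_{M_i\le M}Q_i^2 .\tag{2.1}$$

For a degenerate spectrum this is the parameter $d_XN_XQ_X^2$ of Ref. [6]. We assume only that $\sum_iQ_i^2/M_i^2<\infty$. Sums may also stand for integrals over a positive mass distribution. Such a distribution is a limit of finite spectra, because the loop function below is continuous.

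The new states multiply the hypercharge kinetic term by $1+\Pi(s)$, where $s=M_{ll}^2$. Set $t_i=4M_i^2$ and $\kappa=\alpha_Y/3\pi$. At one loop,

$$\Pi(s)=\kappa\sum_iQ_i^2F(s/t_i),\qquad F(z)=-6\int_0^1dw\,w(1-w)\ln[1-4w(1-w)z-i0].\tag{2.2}$$

Expanding the logarithm gives

$$F(z)=\sum_{n\ge1}f_nz^n,\qquad f_n=\frac{3\sqrt\pi}{4n}\frac{\Gamma(n+2)}{\Gamma(n+\frac52)}=\frac{6\cdot4^n}{n(2n+3)\binom{2n+2}{n+1}} .\tag{2.3}$$

The function $F$ is analytic off $[1,\infty)$. It is continuous up to the upper edge of this cut, where ${\rm Im}\,F=\pi\beta(3-\beta^2)/2$ with $\beta=\sqrt{1-1/z}$. Its modulus is bounded by a constant times $|z|$, and also by a constant times $\ln(2+|z|)$.

On the positive axis ${\rm Re}\,F$ peaks at $F(1)=8/3$ and becomes negative at large $z$. For a degenerate spectrum with its threshold in the measured range, the condition ${\rm Re}\,\Pi\le\epsilon$ thus reads

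$$N_{\rm eff}\le N_0\equiv\frac{9\pi\epsilon}{8\alpha_Y}.\tag{2.4}$$

### 2.2 LEP constraints

States above the LEP energy contribute

$$\mathcal Y=m_W^2\,\Pi'(0)=\frac{\alpha_Ym_W^2}{15\pi}\sum_i\frac{Q_i^2}{M_i^2}.\tag{2.5}$$

All terms are positive, so the LEP limit holds for any such spectrum. It is weak, however. With $\mathcal Y<2\times10^{-3}$ [2,7] and $\alpha_Y=0.010$, it gives $N_{\rm eff}(M)\lesssim230\,(M/400\ {\rm GeV})^2$.

## 3 The Drell-Yan Rate at the LHC

Let $R(s)$ be the ratio of $d\sigma/dM_{ll}$ to its Standard Model (SM) value, above the $Z$ peak. We treat the SM amplitude at Born level, neglect the $Z$ width, and sum all insertions of $\Pi$. We pass from $R$ to $\Pi$ in three steps.

∘ **The cross section.** The self-energy changes only the $BB$ entry of the inverse neutral propagator. Inverting this rank-one change gives

$$D_{ab}=D^0_{ab}+\frac{s}{\xi}\,D^0_{aB}D^0_{Bb}\left(\frac1\zeta-1\right),\qquad\zeta=1+\xi\,\Pi,\tag{3.1}$$

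where $D^0$ is the SM propagator and $\xi=sD^0_{BB}=c_W^2+s_W^2s/(s-m_Z^2)>0$. Each helicity amplitude is therefore affine in $1/\zeta$ with real coefficients. Squaring, and summing with the parton luminosities, we get

$$R=\frac{r_2}{|\zeta|^2}+2r_1\,{\rm Re}\frac1\zeta+r_0,\qquad r_2>0 .\tag{3.2}$$

The $r_j(s)$ are SM quantities, and $r_0$ is the ratio with hypercharge exchange switched off. At first order $1-R=c(s)\,{\rm Re}\,\Pi$, with $c\simeq0.84$ at $M_{ll}=1$ TeV in 8 TeV collisions [7].

∘ **The measured range.** Let $R_\epsilon(s)$ be the value of (3.2) at the real point $\Pi=\epsilon>0$. Suppose that the data exclude a larger deficit, $R\ge R_\epsilon$, and that $R_\epsilon>r_0$. Then

$$(R_\epsilon-r_0)|\zeta|^2-2r_1{\rm Re}\,\zeta-r_2\le0 .$$

This is a disc centered on the real axis. Its two real boundary points have a negative product, and one of them is $1+\xi\epsilon>0$. That point is therefore the rightmost point of the disc, and ${\rm Re}\,\Pi\le\epsilon$ to all orders in $\Pi$.

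Accordingly, for our explicit limits we assume

$$M_i\ge M_0\ \text{ for all } i,\qquad{\rm Re}\,\Pi(s)\le\epsilon\ \text{ for }\ t_0\equiv4M_0^2\le s\le E^2,\tag{3.3}$$

where $E>2M_0$ is the largest dilepton mass used. No limit on an excess is needed.

∘ **Below the lowest threshold.** Define

$$\omega(s)=\sqrt{1-s/t_0}\,\sqrt{1-s/E^2},\qquad\Phi(s)=\frac{\epsilon-\Pi(s)}{\omega(s)} .$$

Take first a spectrum with bounded masses. Then $\Phi$ is analytic off $[t_0,\infty)$, vanishes at infinity, and has integrable singularities at $t_0$ and $E^2$. On the upper edge of the cut,

$${\rm Im}\,\Phi=\frac{\epsilon-{\rm Re}\,\Pi}{|\omega|}\quad(t_0<s<E^2),\qquad{\rm Im}\,\Phi=\frac{{\rm Im}\,\Pi}{|\omega|}\quad(s>E^2).$$

Both expressions are non-negative. The unsubtracted dispersion relation then shows that $\Phi$ is non-decreasing for $s<t_0$. Since $\Phi(0)=\epsilon$,

$$\Pi(s)\le\epsilon\,[1-\omega(s)]\qquad(0\le s\le t_0).\tag{3.4}$$

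For a general spectrum, drop the states above a cutoff larger than $E/2$. This lowers ${\rm Re}\,\Pi$ on $[0,E^2]$ and so preserves (3.3). Removing the cutoff gives (3.4) again.

Finally, set $k=t_0/E^2$ and define

$$H(z)\equiv{\rm Re}\left(1-\sqrt{1-z}\right)=\begin{cases}1-\sqrt{1-z}, & 0\le z\le1,\\ 1, & z\ge1.\end{cases}\tag{3.5}$$

Concavity gives $\sqrt{1-kv}\ge1-k+k\sqrt{1-v}$ for $0\le v\le1$. Equations (3.3) and (3.4) then imply, for all $0\le s\le E^2$,

$${\rm Re}\,\Pi(s)\le\epsilon\,\varphi(s/t_0),\qquad\varphi(v)=(1-k)H(v)+k\min(v,1).\tag{3.6}$$

## 4 Analysis and Results

We look for a positive weight on the dilepton spectrum that responds equally to all fermions below a given mass, and non-negatively to all heavier ones. It is the following measure on $0<u\le1$, in which the delta function has unit weight:

$$\nu(du)=\frac{2}{3\pi}\left[\delta(1-u)+\frac54\,\frac{h(u)}{u^{3/2}}\right]du,\qquad h(u)=\frac4\pi\int_0^{\pi/2}d\theta\,\cos^2\theta\,(\cos^2\theta+u\sin^2\theta)^{3/2}.\tag{4.1}$$

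The function $h$ increases from $32/15\pi\simeq0.68$ to 1.

### 4.1 The counting sum rule

We show in Appendix A that the moments of $\nu$ are

$$\nu_n\equiv\int u^n\,\nu(du)=\frac2{3\pi}\,\frac{\Gamma(n-\frac12)\,\Gamma(n+\frac52)}{\Gamma(n)\,\Gamma(n+2)},\qquad n\ge1 .$$

Combining this with (2.3), we find $f_n\nu_n=\Gamma(n-\frac12)/(2\sqrt\pi\,n!)$. These are the Taylor coefficients of $1-\sqrt{1-z}$. Hence, for $|z|<1$,

$$\int\nu(du)\,F(uz)=1-\sqrt{1-z}.\tag{4.2}$$

Since $|F(uz)|\le Cu|z|$ and $\nu_1<\infty$, the left side is analytic in the cut plane and continuous up to the cut. The identity therefore holds for all $z+i0$ with $z>0$.

Above threshold the square root is purely imaginary, so the real part of (4.2) equals 1 whatever the fermion mass. Define the observable

$$\mathcal N(M)\equiv\frac1\kappa\int\nu(du)\,{\rm Re}\,\Pi(4M^2u)=\frac2{\alpha_Y}\left[{\rm Re}\,\Pi(4M^2)+\frac54\int_0^1\frac{du}{u^{3/2}}\,h(u)\,{\rm Re}\,\Pi(4M^2u)\right].$$

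The sum over species and the integral converge absolutely, so $\mathcal N(M)=\sum_iQ_i^2H(M^2/M_i^2)$. That is,

$$\boxed{\ \mathcal N(M)=N_{\rm eff}(M)+\sum_{M_i>M}Q_i^2\left(1-\sqrt{1-M^2/M_i^2}\right)\ \ge\ N_{\rm eff}(M).\ }\tag{4.3}$$

This holds for every spectrum and does not use (3.3). It involves only $M_{ll}\le2M$. Equality holds exactly when no state is heavier than $M$.

### 4.2 Optimality

The bound (4.3) is the best possible for each input separately. *For every spectrum and every $M$, there is a second spectrum with the same ${\rm Re}\,\Pi$ on $[0,4M^2]$, the same $\mathcal Y$, and $N_{\rm eff}(M)=\mathcal N(M)$.*

The construction is an instance of balayage in potential theory [14]. Set $T=4M^2$. Replace each state with $t_i>T$ by a distribution $Q_i^2\,b(t;t_i)\,dt$ of states with thresholds $0<t<T$, where

$$b(t;t_i)=\frac1{\pi\,(t_i-t)}\sqrt{\frac{t\,(t_i-T)}{t_i\,(T-t)}}>0 .\tag{4.4}$$

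We have $\partial_sH(s/t)=\theta(t-s)/[2\sqrt{t(t-s)}]$. For $0\le s<T$ we also have

$$\int_s^T\frac{dt}{(t_i-t)\sqrt{(T-t)(t-s)}}=\frac{\pi}{\sqrt{(t_i-T)(t_i-s)}} .$$

Together these give

$$\int_0^Tdt\,b(t;t_i)\,\partial_sH(s/t)=\partial_sH(s/t_i).\tag{4.5}$$

At $s=0$, this says that the replacement preserves $\sum_iQ_i^2/t_i$, and hence $\mathcal Y$. Integrated over $s$, it says that the replacement preserves $\mathcal N(M')$ for all $M'\le M$.

Appendix A provides a signed measure $\tilde\nu$ on $(0,1]$ with moments $1/\nu_n$ and $\int u\,|\tilde\nu|(du)<\infty$. The argument that led to (4.2) gives ${\rm Re}\,F(z)=\int\tilde\nu(du)H(uz)$, and so

$${\rm Re}\,\Pi(4M'^2)=\kappa\int\tilde\nu(du)\,\mathcal N(\sqrt u\,M').$$

Thus ${\rm Re}\,\Pi$ is unchanged on $[0,T]$. The new spectrum has no state above $M$, so it saturates (4.3).

This spectrum has a tail of light states. We show next what remains true when they are forbidden.

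### 4.3 Drell-Yan at fixed precision

Assume (3.3), take $M_0\le M\le E/2$, and set $x=M/M_0$. By Appendix A, the cumulative weight $V(u)=\nu([u,1])$ obeys

$$\frac{32}{9\pi^2}\left(u^{-1/2}-1\right)\le V(u)\le\frac{32}{9\pi^2}\,u^{-1/2}.\tag{4.6}$$

Since $\nu$ is positive, we may insert (3.6) into $\mathcal N$. Integrating by parts,

$$\kappa\,\mathcal N(M)\le\epsilon\int_0^1V(v/x^2)\,d\varphi(v)\le\frac{32\,\epsilon\,x}{9\pi^2}\int_0^1\frac{d\varphi(v)}{\sqrt v}=\frac{32\,\epsilon\,x}{9\pi^2}\left[(1-k)\frac\pi2+2k\right].$$

We conclude that

$$\boxed{\ N_{\rm eff}(M)\le\mathcal N(M)\le\frac{16\,\epsilon}{3\,\alpha_Y}\,\eta\,\frac{M}{M_0},\qquad\eta=1+\left(\frac4\pi-1\right)\frac{4M_0^2}{E^2}.\ }\tag{4.7}$$

In terms of the degenerate limit (2.4), the right side is $1.51\,\eta\,N_0\,M/M_0$.

**The linear growth is necessary.** Place a squared charge $(\epsilon/\kappa)\,\nu(du)$ at the mass $M_0/\sqrt u$. By (4.2) and (4.6), this tower has

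$$\Pi(s)=\epsilon\left(1-\sqrt{1-s/t_0}\right),\qquad N_{\rm eff}(M)=\frac\epsilon\kappa\,V(x^{-2})\ge\frac{32\,\epsilon}{3\pi\alpha_Y}\,(x-1).\tag{4.8}$$

It satisfies $0\le{\rm Re}\,\Pi\le\epsilon$ at all energies. For any $E$, (4.7) is thus within a factor $\pi/2$ of the best possible bound at large $x$.

The density of states in the tower tends to a constant, as for one flat extra dimension, and the spacelike coupling shows the familiar power-law running [15]. At timelike momenta that running is purely imaginary and does not interfere with the SM amplitude.

**The constant is optimal.** Take $E=2M$ and apply the replacement (4.4) to the tower. By (4.6), the result has

$$N_{\rm eff}(M)=\frac\epsilon\kappa\int_0^1V(v/x^2)\,dH(v)\ge\frac{16\,\epsilon}{3\alpha_Y}\left(x-\frac2\pi\right).$$

We must now remove the states lighter than $M_0$. For $x^2\ge2$ and $t<t_0$, Eq. (4.4) gives $b(t;t_i)\le1/(x\,t_i)$. Multiplied by $\kappa$, the removed squared charge per unit $t$ is therefore at most

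$$\frac{\epsilon}{x\,t_0}\int_0^{1/x^2}u\,\nu(du)<\frac{\epsilon}{x^2\,t_0}.$$

The removal changes $\kappa N_{\rm eff}$ by less than $\epsilon/x^2$. By the logarithmic bound on $F$, it changes $\Pi$ on $[0,E^2]$ by $O(\epsilon\,x^{-2}\ln x)$. Rescaling all squared charges by $1-O(x^{-2}\ln x)$ restores (3.3). Together with (4.7), this gives

$$\sup N_{\rm eff}(M)=\frac{16\,\epsilon}{3\,\alpha_Y}\left[\frac M{M_0}+O(1)\right],\tag{4.9}$$

where the supremum runs over all spectra obeying (3.3) with $E=2M$.

The optimality statements concern ${\rm Re}\,\Pi$, and hence the cross section at first order in $\Pi$. The upper bound (4.7) also holds after resummation, by Section 3.

As an illustration, suppose that deficits above about 2% ($\epsilon=0.025$) are excluded between 750 GeV and 1.5 TeV, and that $M_0=375$ GeV. The degenerate limit is then $N_0\simeq9$. For arbitrary spectra, (4.7) gives $N_{\rm eff}(400\ {\rm GeV})<16$ and $N_{\rm eff}(750\ {\rm GeV})<29$. The corresponding LEP limits are about 230 and 820.

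### 4.4 New charged scalars

For a complex scalar, the prefactor $6w(1-w)$ in (2.2) is replaced by $\frac34(1-2w)^2$. The Taylor coefficients become $f_n/[4(n+1)]$, so the loop function is

$$F_{\rm sc}(z)=\frac14\int_0^1dv\,F(vz).$$

A scalar thus acts as a positive distribution of heavier fermions. It contributes to $\mathcal N$ through $\frac14\int_0^1dv\,H(vz)\ge0$, which equals $\frac14(1-\frac2{3z})$ for $z\ge1$. For any mixture of fermions and scalars,

$$N_{\rm eff}(M)+\frac14\sum_{{\rm scalars},\ M_j\le M}Q_j^2\left(1-\frac{2M_j^2}{3M^2}\right)\le\mathcal N(M).\tag{4.10}$$

The bound (4.7) on $\mathcal N$ is unchanged.

### 4.5 Strongly coupled sectors

A slightly weaker bound holds if the fermions are accompanied by a charged sector that is not perturbative. Assume only that

$$\Pi(s)=s\int_{t_0}^\infty\frac{dt\,\rho(t)}{t\,(t-s-i0)},$$

where $\rho$ is Hölder continuous and no smaller than the fermion contribution. We use the classical finite Hilbert transform [16]

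$${\rm P}\!\!\int_0^1\frac{du}{\sqrt{u(1-u)}\,(v-u)}=\frac{\pi\,\theta(v-1)}{\sqrt{v(v-1)}},\qquad v>0 .$$

With $t=4M^2v$ and $v=1/(1-\beta^2)$, it gives

$$\int_0^1\frac{du\ {\rm Re}\,\Pi(4M^2u)}{u^{3/2}\sqrt{1-u}}=2\pi\int_0^1d\beta\ \rho\!\left(\frac{4M^2}{1-\beta^2}\right)\ge\frac{5\pi}4\,\kappa\,N_{\rm eff}(M).\tag{4.11}$$

The inequality holds because each fermion with $M_i\le M$ contributes at least $\kappa Q_i^2\beta(3-\beta^2)/2$ to $\rho$.

The derivation of (3.6) still applies, with a smooth cutoff on $\rho$. The cumulative weight in (4.11) is $2\sqrt{(1-u)/u}\le2u^{-1/2}$. Repeating the steps before (4.7) gives that bound on $N_{\rm eff}$ with $16/3$ replaced by $12\pi/5$, a loss of a factor 1.41.

## 5 Implications for Diphoton Resonances

Let a scalar or pseudoscalar $S$ of mass $M_S$ couple to the fermions, with diagonal Yukawa couplings $y_i$ in the mass basis. Off-diagonal couplings do not enter $S\to\gamma\gamma$ at one loop. We take $M_0=M_S/2$, so that $S$ cannot decay into the new states. With $z_i=M_S^2/4M_i^2\le1$, the width is [6,17]

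$$\frac{\Gamma_{\gamma\gamma}}{M_S}=\frac{\alpha^2}{16\pi^3}\Big(\sum_iQ_i^2\,y_i\,a(z_i)\Big)^2,\tag{5.1}$$

where, for a pseudoscalar and a scalar respectively,

$$a_P(z)=\frac{\arcsin^2\sqrt z}{\sqrt z},\qquad a_S(z)=a_P(z)-\frac{\arcsin^2\sqrt z-z}{z^{3/2}} .$$

Since $0\le a_S\le a_P$, it suffices to bound $a_P$. Appendix A shows that, on $[0,1]$,

$$a_P(z)^2\le\frac{3\pi^4}{128}\,F(z),\qquad a_P(z)\le\sqrt z+\frac38\left(\frac{\pi^2}4-1\right)F(z).\tag{5.2}$$

The first inequality and Cauchy-Schwarz give

$$\frac{\Gamma_{\gamma\gamma}}{M_S}\le\frac{9\pi^2\alpha^2}{2048\,\alpha_Y}\Big(\sum_iQ_i^2y_i^2\Big)\,\Pi(M_S^2).\tag{5.3}$$

A diphoton resonance therefore implies a minimum dilepton deficit at its own mass. Equality holds for a pseudoscalar with equal Yukawa couplings and all $M_i=M_S/2$.

The sum rule gives a second bound, which depends neither on the charges nor on the number of states. Suppose that the fermions coupled to $S$ have $|y_i|\le y$ and $M_i\le E/2$. Other charged fermions may be arbitrarily heavy. For $0\le z\le1$,

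$$\sqrt z=\frac2\pi\int_1^\infty\frac{dx\ H(x^2z)}{x\sqrt{x^2-1}},$$

since both sides vanish at $z=0$ and have derivative $1/(2\sqrt z)$.

Set $X=E/M_S$. For the coupled fermions, $H(x^2z_i)=1$ once $x\ge X$. Their sum $\sum Q_i^2H(x^2z_i)$ is thus at most $\mathcal N(M_0\min(x,X))$. Inserting (4.7) and the second inequality in (5.2), we obtain

$$\frac{\Gamma_{\gamma\gamma}}{M_S}\le\frac{\alpha^2y^2\epsilon^2}{16\pi^3\alpha_Y^2}\left[\frac{9\pi}8\left(\frac{\pi^2}4-1\right)+\frac{32\,\eta}{3\pi}\left({\rm arccosh}\,X+X\arcsin\frac1X\right)\right]^2.\tag{5.4}$$

Although the allowed number of states grows linearly with $X$, the amplitude grows only logarithmically. For a pseudoscalar the coefficient of $\ln X$ is optimal. Indeed $a_P\ge\sqrt z$, and the tower (4.8) has

$$\sum_{M_i\le E/2}Q_i^2\sqrt{z_i}=\frac\epsilon\kappa\int_{1/X^2}^1\sqrt u\ \nu(du)\ge\frac{32\,\epsilon}{3\pi\alpha_Y}\ln X .$$

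For $X=2$ the bracket in (5.4) is 13.8, compared with $9\pi^3/32\simeq8.7$ for degenerate fermions at threshold. Freeing the masses in this range thus raises the maximal pseudoscalar width by at most a factor 2.5.

In the illustration of Section 4.3, with $\alpha=1/137$, Eqs. (5.3) and (5.4) read

$$\Gamma_{\gamma\gamma}/M_S\le5.8\times10^{-6}\sum_iQ_i^2y_i^2,\qquad\Gamma_{\gamma\gamma}/M_S\le1.3\times10^{-4}\,y^2 .$$

## 6 Comments on the application to data

Equation (3.3) is a pointwise condition, but at first order in $\Pi$ sliding-bin averages are enough. Average $\Pi(\lambda^2s)$ over $1\le\lambda\le\Lambda$ with any fixed probability density. The result is the self-energy of a positive spectrum with masses $M_i/\lambda$, whose $N_{\rm eff}(M)$ is no smaller than the original one. The bounds (4.3) and (4.7) therefore hold for the averaged data, with $M_0\to M_0/\Lambda$. The averaging also smooths the delta function in (4.1).

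A constant precision is not required either. Convexity gives $\Pi(s)\le\Pi(t_0)\,s/t_0$ below threshold. Equation (4.3) then bounds $N_{\rm eff}(M)$ by a single linear functional of ${\rm Re}\,\Pi$ on $[t_0,4M^2]$. A confidence limit on that functional, computed with the experimental and PDF covariances, is valid for all spectra with $M_i\ge M_0$.

The sum rule also holds for the $SU(2)_L$ self-energy of multiplets with negligible internal splitting. One replaces $\alpha_Y$ by $\alpha_2$ and $Q_i^2$ by the Dynkin index.

We have neglected mixing with SM fermions, two-loop corrections to $\Pi$, absorptive parts of SM loops, and shifts of the SM input parameters. Two-loop effects can be sizable near threshold for colored or highly charged states. The numbers in Sections 4.3 and 5 rest on an assumed precision and are not experimental exclusions.

## 7 Conclusions

We have extended the DY bound on new hypercharged fermions from a common mass to an arbitrary spectrum. One positively weighted integral of the dilepton deficit counts all fermions below a chosen mass with equal weight, and heavier states can only increase it. No stronger bound follows from the interference data in the same range.

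At fixed precision, cancellations between thresholds let the number of states grow linearly with mass, and we have found the optimal coefficient. They raise the diphoton amplitude by at most a logarithm. Evaluating $\mathcal N(M)$ with the full LHC covariances would turn these results into spectrum-independent experimental limits.

## A Properties of the weight and of the loop functions

**Moments.** For $p,q>-1$, consider

$$\mu_{p,q,c}(du)=\left[\delta(1-u)+pq\,u^{c-1}\,{}_2F_1(p+1,q+1;2;1-u)\right]du .$$

The hypergeometric series has positive terms, so we may integrate it term by term. We use $\int_0^1u^{n+c-1}(1-u)^jdu=j!/(n+c)_{j+1}$ and Gauss's summation formula [18]. This gives

$$\int u^n\,\mu_{p,q,c}(du)=\sum_{j\ge0}\frac{(p)_j(q)_j}{j!\,(n+c)_j}=\frac{\Gamma(n+c)\,\Gamma(n+c-p-q)}{\Gamma(n+c-p)\,\Gamma(n+c-q)}\tag{A.1}$$

for real $n$ with $n+c>\max(0,p+q)$. Now set

$$\nu=\frac2{3\pi}\,\mu_{\frac12,\frac52,\frac52},\qquad\tilde\nu=\frac{3\pi}2\,\mu_{-\frac12,\frac52,2}.$$

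By (A.1), their moments are $\nu_n$ and $1/\nu_n$. The continuous part of $\tilde\nu$ has one sign, so the case $n=1$ gives $\int u\,|\tilde\nu|(du)<\infty$.

Euler's transformation gives ${}_2F_1(\frac32,\frac72;2;1-u)=u^{-3}\,{}_2F_1(-\frac32,\frac12;2;1-u)$. Euler's integral for the last hypergeometric function is $h(u)$. Hence $\nu$ is the measure (4.1).

**Cumulative weight.** Write the continuous density of $\nu$ as $\frac{16}{9\pi^2}u^{-3/2}+\Delta(u)$. Since $h$ is increasing and Lipschitz, $\Delta\ge0$ and $\Delta=O(u^{-1/2})$. For $n>\frac12$,

$$\frac2{3\pi}+\frac{16}{9\pi^2\,(n-\frac12)}+\int_0^1u^n\Delta(u)\,du=\nu_n .$$

Both sides continue meromorphically to ${\rm Re}\,n>-\frac12$. The right side vanishes at $n=0$, because of the factor $1/\Gamma(n)$. Thus $\frac2{3\pi}+\int_0^1\Delta\,du=\frac{32}{9\pi^2}$, and

$$V(u)=\frac{32}{9\pi^2}\,u^{-1/2}-\int_0^u\Delta(u')\,du' .$$

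The last integral lies between 0 and $32/9\pi^2$, which proves (4.6).

**Loop functions.** We use the known series [19]

$$\arcsin^2\sqrt z=\frac12\sum_{m\ge1}\frac{(4z)^m}{m^2\binom{2m}m},\qquad\arcsin^4\sqrt z=\frac32\sum_{m\ge2}\frac{(4z)^m}{m^2\binom{2m}m}\sum_{j<m}\frac1{j^2}.$$

Write $z^{-1}\arcsin^2\sqrt z-1=\sum_{n\ge1}e_nz^n$ and $a_P^2=\sum_{n\ge1}p_nz^n$. Comparison with (2.3) gives

$$\frac{3e_n}{f_n}=2-\frac1{n+1}-\frac1{(n+1)^2},\qquad\frac{p_n}{f_n}=\frac{3e_n}{f_n}\sum_{j\le n}\frac1{j^2}.$$

Both ratios increase with $n$. For any series $A=\sum A_nz^n$ with $A_n/f_n$ increasing,

$$z\,(A'F-AF')=\sum_{n>m}(n-m)(A_nf_m-A_mf_n)\,z^{n+m}\ge0\qquad(0\le z<1).$$

Hence $A/F$ increases, and $A(z)\le\frac38A(1)F(z)$. Applying this to the two series, and using $\sqrt z\le1$, proves (5.2).
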